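\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{spec}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Supersymmetric SYK Model at Finite Coupling:\\ Diagonalization and Stability of the Bi-local Quadratic Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bi-local collective theory of the $\mathcal N=1$ supersymmetric Sachdev-Ye-Kitaev (SUSY SYK) model for every odd $q\ge3$, every coupling and every nonzero temperature. We prove that the large $N$ classical equation has exactly one solution with a positive spectral representation. We diagonalize the quadratic action around this solution in a complete basis, and prove that it has no bosonic or fermionic zero mode. At the $n$-th Matsubara frequency the bosonic kernel has exactly $\lfloor|n|/2\rfloor$ positive eigenvalues, all smaller than one. The fermionic kernel has no spectrum in $[1,\infty)$. Earlier diagonalizations needed the conformal limit or large $q$. We replace superconformal symmetry by reflection positivity.
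\end{abstract}

\section{Introduction}

The Sachdev-Ye-Kitaev (SYK) model~\cite{SY,Kitaev} describes $N$ fermions with a random interaction, and at large $N$ it is governed by an action for a bi-local collective field. At strong coupling, conformal symmetry diagonalizes the quadratic fluctuations of this field~\cite{PR,JSY,MS}. Fu, Gaiotto, Maldacena and Sachdev introduced the supersymmetric models~\cite{FGMS}. Yoon~\cite{Yoon} formulated their collective theory with bi-local supermatrices and diagonalized the $\mathcal N=1$ quadratic action around the superconformal solution. The conformal four-point function was analyzed in~\cite{MSW}, and extended to $\mathcal N=2$~\cite{PSV,Bul} and to models with global symmetry~\cite{NY}.

In the conformal limit the quadratic action has infinitely many zero modes, so it cannot be inverted. The $1/N$ expansion has to be defined at finite coupling, where neither the classical solution nor a Casimir is available. There the SUSY results known to us rely on an expansion near the conformal point or on $q\to\infty$. The closest is that of Peng and Stanojevic~\cite{PS}, who studied the lifting of the zero modes at large $q$; see also the double-scaled analysis of~\cite{BNNT}.

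More is known without supersymmetry. He~\cite{He} derived the Schwinger-Dyson free energy at all temperatures, and proved uniqueness of the solution with a positive spectral representation. Schmidhuber and Zlokapa~\cite{SZ} inverted the Hessian of the quartic model at every constant temperature as part of a rigorous cavity method. These works do not cover the SUSY model, which has two new features. Eliminating the auxiliary boson makes the rung of the ladder non-local. There is also a Grassmann odd sector, whose kernel is a product of two indefinite operators.

In this paper, we will diagonalize the quadratic action of the $\mathcal N=1$ model for all odd $q\ge3$ and all $0<\beta J<\infty$, and prove that it is invertible in both sectors. The eigenvalues are not obtained in closed form. We determine their signs in the bosonic sector, and show in both sectors that no mode crosses zero as the rungs are switched on. A norm estimate cannot do this: at large $q$ and strong coupling the bosonic eigenvalues are $2/h(h-1)$~\cite{MS,PS}, and they reach $-8$.

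Our tool is reflection positivity~\cite{OS,FILS}. The idea of reflecting half of an optimizer and then applying unique continuation is due to Lopes~\cite{Lopes}; see also~\cite{Lieb}. The difficulty for a bi-local field is the block with one time on each side of the reflection, and most of our work concerns this block. As in~\cite{Yoon}, we start from the annealed collective action. We do not address its derivation from the Hamiltonian at finite $N$.

The paper is arranged in the following way. In Section~\ref{sec:model}, we construct the classical solution, derive the quadratic action and state the main result. In Section~\ref{sec:rp}, we establish the reflection inequalities and unique continuation. In Section~\ref{sec:diag}, we treat the bosonic and then the fermionic components. Section~\ref{sec:concl} lists open problems, and two technical steps are given in the appendices.

\section{$\mathcal N=1$ Supersymmetric SYK Model at Finite Coupling}\label{sec:model}

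\subsection{Bi-local Collective Superfield Theory}

Let $\psi^i=\chi^i+\theta b^i$ be the superfields on a circle of length $\beta$. The supercharge has odd degree $q\ge3$. We set $p\equiv q-1$, and the couplings have variance $p!J/N^p$ with $J>0$. The bi-local supermatrix of~\cite{Yoon} is
\begin{equation}
\Psi=\mat{\eta}{D}{G}{-\eta^T}
=\frac1N\mat{b^i(\tau_1)\chi^i(\tau_2)}{-b^i(\tau_1)b^i(\tau_2)}{\chi^i(\tau_1)\chi^i(\tau_2)}{-\chi^i(\tau_1)b^i(\tau_2)} .
\end{equation}
Its entries are antiperiodic in the times of $\chi$ and periodic in the times of $b$.

We regard bi-local functions as operators. Thus $AB$ is the operator product, while $A\circ B$ and $A^{\circ r}$ are the pointwise product and power. We write $\ip AB\equiv\int A(\tau_1,\tau_2)B(\tau_1,\tau_2)$ for the Hilbert-Schmidt (HS) inner product and $\|\cdot\|$ for its norm. Inequalities between kernels are operator inequalities.

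Expanding the Berezinian and the Grassmann integrals, the collective action~\cite{FGMS,Yoon} becomes
\begin{align}
\frac{S_{col}}N={}&-\frac12\tr(\partial G)+\frac12\tr D+\frac12\tr\log G-\frac12\tr\log\left(D+\eta G^{-1}\eta^T\right)\nonumber\\
&+\frac J2\ip{G^{\circ p}}{D}-\frac{pJ}2\ip{G^{\circ(p-1)}}{\eta\circ\eta^T}\label{action}
\end{align}
up to a constant. The shift $N\to N-1$ of the Jacobian~\cite{Yoon} enters only at higher order. The classical $D$ contains a term $\delta(\tau_{12})$. Its contribution to the second line is a constant, because equal-time products of $\chi$ are fixed by the Clifford algebra, and we drop it as usual.

\subsection{Large $N$ Classical Solution}\label{sec:classical}

For $\eta=0$, the classical equations are
\begin{equation}
\Pi=JG^{\circ p},\qquad D=(1+\Pi)^{-1}\equiv1-B,\qquad \Sigma=pJ\,G^{\circ(p-1)}\circ B,\qquad G=(\partial-\Sigma)^{-1}.\label{SD}
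\end{equation}
Let $\mathcal C$ be the cone of functions
\begin{equation}
f(\tau)=\int_{[0,\infty)}\mu_f(dE)\,\frac{\cosh E(\tau-\beta/2)}{\cosh(\beta E/2)}\qquad(0<\tau<\beta)\label{cone}
\end{equation}
with $\mu_f$ a finite positive measure. The measure is determined by $f$ and has mass $f(0^+)$. Equivalently, $f$ is a bounded Laplace transform, centred at $\beta/2$, of an even positive measure on $\mathbb R$. Hence $\mathcal C$ is closed under products.

We call a solution of~\eqref{SD} \emph{physical} if $G=G(\tau_{12})$ with $G\in\mathcal C$ and $G(0^+)=\frac12$. This is the form of any thermal Majorana propagator, and it is the class used in~\cite{He}.

\paragraph{Existence:}
A Stieltjes function is a function $F(x)=c+\int_{[0,\infty)}n(dy)/(x+y)$ with $c\ge0$ and $n\ge0$. If $F\not\equiv0$ is a Stieltjes function, so is $1/(xF)$~\cite[Ch.~7]{SSV}. It follows that
\begin{equation}
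\frac1{x(1+F)}\qquad\text{and}\qquad\frac F{1+F}=\frac{1}{x\left[x^{-1}+(xF)^{-1}\right]}\label{stieltjes}
\end{equation}
are Stieltjes functions.

Take $G\in\mathcal C$ with $G(0^+)=\frac12$ and go once through~\eqref{SD}, with $\hat f(\omega)\equiv\int_0^\beta e^{i\omega\tau}f\,d\tau$. We have $\Pi\in\mathcal C$, and at bosonic frequencies
\begin{equation}
\hat\Pi(\nu)=F_\Pi(\nu^2)+\beta\mu_\Pi(\{0\})\delta_{\nu,0},\qquad F_\Pi(x)=\int_{E>0}\mu_\Pi(dE)\frac{2E\tanh(\beta E/2)}{x+E^2}.
\end{equation}
The Stieltjes function $F_\Pi/(1+F_\Pi)$ is finite at zero and vanishes at infinity. Therefore $\hat B=\hat\Pi/(1+\hat\Pi)$ has the same form with a positive measure $\mu_B$. Its mass is $\beta^{-1}\sum_\nu\hat B(\nu)\le\Pi(0^+)\le J$. So $B,\Sigma\in\mathcal C$ and $\Sigma(0^+)\le pJ^2$.

At fermionic frequencies, the new propagator $\mathcal T[G]\equiv(\partial-\Sigma)^{-1}$ is given by
\begin{equation}
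\hat\Sigma(\omega)=i\omega F_\Sigma(\omega^2),\qquad F_\Sigma(x)=\int\frac{2\mu_\Sigma(dE)}{x+E^2},\qquad \widehat{\mathcal T[G]}(\omega)=\frac{i\omega}{\omega^2(1+F_\Sigma(\omega^2))}.\label{dyson}
\end{equation}
By~\eqref{stieltjes}, $\mathcal T[G]\in\mathcal C$. Expanding at large $x$ shows that its measure has mass $\frac12$ and second moment $\Sigma(0^+)$. Thus $\mathcal T$ maps into the convex set
\begin{equation}
\Big\{G\in\mathcal C:\ G(0^+)=\tfrac12,\ \int E^2\mu_G(dE)\le pJ^2\Big\}.\label{compact}
\end{equation}
This set is compact in $C[0,\beta]$, since its measures are tight and its functions are uniformly Lipschitz. The map $\mathcal T$ is continuous on it, since $|\delta\hat B|\le|\delta\hat\Pi|$ and $|\delta\widehat{\mathcal T[G]}|\le|\delta\hat\Sigma|/\omega^2$. Schauder's fixed point theorem gives a physical solution.

\paragraph{Uniqueness:}
Define
\begin{equation}
W\equiv pJ\,G^{\circ(p-1)},\qquad U\equiv p(p-1)J\,G^{\circ(p-2)}\circ B .
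\end{equation}
The derivative of $\Sigma$ with respect to $G$ in the direction $\varphi$ is
\begin{equation}
V_B\varphi\equiv U\circ\varphi+W\circ\big[D(W\circ\varphi)D\big].\label{VB}
\end{equation}
For any nonzero $G\in\mathcal C$, the function $U$ is bounded below by a positive constant and $0<D\le1$. Hence $V_B$ is bounded, symmetric and positive, with a bounded inverse.

Let $G_0$ and $G_1$ be physical solutions. Integrating $V_B$ along the segment between them, which lies in $\mathcal C$, gives $\ip{G_1-G_0}{\Sigma_1-\Sigma_0}\ge0$. On the other hand, $G_1-G_0=G_1(\Sigma_1-\Sigma_0)G_0$ gives
\begin{equation}
\ip{G_1-G_0}{\Sigma_1-\Sigma_0}=-\sum_\omega|\hat G_0\hat G_1|\,|\hat\Sigma_1-\hat\Sigma_0|^2 .
\end{equation}
Therefore $\Sigma_1=\Sigma_0$ and $G_1=G_0$. From now on, $G$ and $D$ denote this solution.

\subsection{Large $N$ Expansion and Quadratic Action}

We replace $(G,D,\eta)$ in~\eqref{action} by $(G,D,0)+N^{-1/2}(\varphi,\xi,\eta)$, where $\varphi^T=-\varphi$ and $\xi^T=\xi$. The only term that mixes $\varphi$ and $\xi$ is $\frac12\ip\xi{W\circ\varphi}$. The shift $\tilde\xi=\xi+D(W\circ\varphi)D$ removes it, and
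\begin{align}
S^{(2)}_{col}={}&\frac14\ip{\tilde\xi}{D^{-1}\tilde\xi D^{-1}}+\frac14\ip\varphi{(F_B^{-1}-V_B)\varphi}+\frac12\ip\eta{(F_F^{-1}-V_F)\eta},\label{quad}\\
&F_B\sigma\equiv G\sigma G,\qquad F_F\sigma\equiv D\sigma G,\qquad V_F\eta\equiv W\circ\eta^T .
\end{align}
Plane waves diagonalize the first term, and the eigenvalues $(1+\hat\Pi(\nu_1))(1+\hat\Pi(\nu_2))$ are at least one. The other two terms are controlled by the ladder kernels
\begin{equation}
K_B\equiv F_BV_B,\qquad K_F\equiv F_FV_F .
\end{equation}
Here $K_B$ acts on antisymmetric HS kernels and $K_F$ on all HS kernels. In studying these linear operators we take the kernels to be ordinary real functions, and we complexify when we fix a frequency. The operators $F_B,V_B$ are symmetric, whereas $F_F,V_F$ are antisymmetric.

The operator $F_B$ is compact, and so is $K_B$. In $K_F\eta=(W\circ\eta^T)G-B(W\circ\eta^T)G$, the second term has a bounded integral kernel. The square of the first term also has one, since it is
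\begin{equation}
\eta\mapsto\int d\tau_3d\tau_4\,W(\tau_{13})G(\tau_{32})W(\tau_{34})G(\tau_{41})\,\eta(\tau_4,\tau_3).
\end{equation}
Hence $K_F^2$ is compact. For both kernels, the nonzero spectrum therefore consists of isolated eigenvalues of finite multiplicity, which are poles of the resolvent.

\paragraph{Main result:} \emph{Let $q\ge3$ be odd and $0<\beta,J<\infty$.}
\begin{enumerate}
\item[(i)] \emph{There is exactly one physical solution, and it is real-analytic in $J$.}
\item[(ii)] \emph{$K_B$ has a complete set of eigenfunctions, orthonormal for $\ip\cdot{V_B\,\cdot}$, with real nonzero eigenvalues. At total frequency $2\pi n/\beta$, exactly $\lfloor|n|/2\rfloor$ of them are positive. The largest eigenvalue over all $n$ is strictly smaller than one.}
\item[(iii)] \emph{$K_F$ has no spectrum in $[1,\infty)$. In the variable $|F_F|^{-1/2}\eta$, the fermionic action has a complete orthonormal eigenbasis, with eigenvalues bounded away from zero.}
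\end{enumerate}
\emph{In particular, $1-tK_B$ and $1-tK_F$ have bounded inverses for all $0\le t\le1$, and the bi-local propagators $(1-K_B)^{-1}F_B$ and $(1-K_F)^{-1}F_F$ exist.}

\section{Bi-local Reflection Positivity}\label{sec:rp}

\subsection{Half-circle Decomposition}

Let $R$ be the reflection $\tau\to-\tau$ of $(-\beta/2,\beta/2)$, and let $I\equiv(0,\beta/2)$. We represent a function by the pair $(f(\tau),f(-\tau))$ with $\tau\in I$, so that $R$ exchanges the two entries. Then
\begin{equation}
G=\mat gP{-P}{-g},\qquad D=\mat d{-Q}{-Q}d,\qquad W=\mat wX{-X}{-w},
\end{equation}
\begin{equation}
\partial-\Sigma=\mat m{-S}S{-m},\qquad 1+\Pi=\mat\ell TT\ell .\label{inverses}
\end{equation}
The blocks $g,w$ are antisymmetric and $d,\ell$ are symmetric. The block $m$ is $\partial$ plus a bounded antisymmetric operator. Note that $R$ commutes with $D$ and anticommutes with $G$ and $W$.

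The blocks $P,Q,X,S,T$ are $G,B,W,\Sigma,\Pi$ evaluated at $\tau+\tau'$. By~\eqref{cone} they are positive operators with continuous kernels. The classical equations give
\begin{gather}
T=JP^{\circ p},\qquad X=pJP^{\circ(p-1)},\qquad S=X\circ Q,\label{vertex}\\
mg+SP=1,\qquad mP+Sg=0,\qquad d\ell-QT=1,\qquad dT=Q\ell,\label{rel}
\end{gather}
where derivatives are taken in the interior of $I$. In particular, $d\mp Q=(\ell\pm T)^{-1}$. We show in Appendix~\ref{app:inj} that $P,Q,S,T$ are injective. Their square roots therefore have dense range.

\paragraph{The fermion line:}
Let $\Gamma\equiv P+g$ and $f\in L^2(I)$. The function $h=\Gamma f$ obeys $(S+m)h=f$ and $h(0)=0$. The function $h'=\Gamma^Tf$ obeys $(S-m)h'=f$ and $h'(\beta/2)=0$. Integrating by parts,
\begin{equation}
(f,Pf)=(h,Sh)+\tfrac12h(\beta/2)^2=(h',Sh')+\tfrac12h'(0)^2 .
\end{equation}
Hence $S^{1/2}(P\pm g)=C_\pm P^{1/2}$ for two contractions $C_\pm$. The operators $\kappa=\frac12(C_+-C_-)$ and $\lambda=\frac12(C_++C_-)$ then satisfy
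\begin{equation}
S^{1/2}g=\kappa P^{1/2},\qquad\lambda=S^{1/2}P^{1/2},\qquad\kappa\kappa^T+\lambda\lambda^T=\tfrac12(C_+C_+^T+C_-C_-^T)\le1 .\label{kf}
\end{equation}

\paragraph{The boson line:}
We claim that there is a bounded $\kappa_b$ with
\begin{equation}
T^{1/2}d=\kappa_bQ^{1/2},\qquad\lambda_b\equiv T^{1/2}Q^{1/2},\qquad\kappa_b\kappa_b^T-\lambda_b\lambda_b^T=1 .\label{kb}
\end{equation}
From~\eqref{rel} we have $dTd=Q+QTQ$ and $dTQ=Q\ell Q$. The first identity shows that $\kappa_b$ exists and that $\kappa_b^T\kappa_b=1+\lambda_b^T\lambda_b$. The second shows that $\kappa_b^T\lambda_b$ is symmetric. So $(\kappa_b-\lambda_b)^T(\kappa_b+\lambda_b)=1$.

The range of $\kappa_b+\lambda_b$ contains that of $T^{1/2}(d+Q)$, which is dense. The left inverse is therefore also a right inverse. The symmetric part of $(\kappa_b+\lambda_b)(\kappa_b-\lambda_b)^T=1$ gives~\eqref{kb}.

\subsection{Reflection Inequalities}

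Write $P(\tau,\tau')=(e_\tau,e_{\tau'})$ for a continuous family of vectors in a real Hilbert space. For an HS kernel $Z$ on $I$, put $z_\tau=\int Z(\tau,\tau')e_{\tau'}d\tau'$ and $v=ZP$. For $r\ge2$, let $\zeta^{(r)}_\tau$ be the sum of the $r$ tensors obtained from $e_\tau^{\otimes r}$ by replacing one factor with $z_\tau$. As kernels in $(\tau,\tau')$,
\begin{align}
(\zeta^{(r)}_\tau,e_{\tau'}^{\otimes r})&=rP^{\circ(r-1)}\circ v,\nonumber\\
(\zeta^{(r)}_\tau,\zeta^{(r)}_{\tau'})&=rP^{\circ(r-1)}\circ(ZPZ^T)+r(r-1)P^{\circ(r-2)}\circ v\circ v^T .\label{gram}
\end{align}
On antisymmetric kernels we define the reflection $\vartheta\varphi\equiv-R\varphi R$. It commutes with $F_B$ and $V_B$.

\paragraph{The rung:}
We claim that, for all HS kernels $a=-a^T$ and $Z$,
\begin{equation}
\varphi=\mat a{ZP}{-PZ^T}0\quad\Longrightarrow\quad\ip{\vartheta\varphi}{V_B\varphi}\ge-2\|S^{1/2}ZP^{1/2}\|^2 .\label{rung}
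\end{equation}
Put $v=ZP$, $c=w\circ a$, $y=X\circ v$ and $X'=p(p-1)JP^{\circ(p-2)}$. The first term of~\eqref{VB} contributes $2\ip{Q}{X'\circ v\circ v^T}$. With $\pi\equiv W\circ\varphi=\left(\begin{smallmatrix}c&y\\y^T&0\end{smallmatrix}\right)$, the second contributes
\begin{equation}
\tr(\pi RD)^2=\tr(cQ)^2-4\tr(cQyd)+2\tr(yd)^2+2\tr(yQy^TQ).\label{pi}
\end{equation}

Consider the HS maps $\varpi f=\sqrt J\int f(\tau)e_\tau^{\otimes p}d\tau$ and $\zeta f=\sqrt J\int f(\tau)\zeta^{(p)}_\tau d\tau$. They obey $\varpi^T\varpi=T$ and $\zeta^T\varpi=y$. Write $\varpi=\mathcal UT^{1/2}$ with $\mathcal U$ an isometry, and set $\Xi=Q^{1/2}\zeta^T\mathcal U$. By~\eqref{kb}, the expression~\eqref{pi} equals
\begin{equation}
\big\|Q^{1/2}cQ^{1/2}-\Xi\kappa_b-(\Xi\kappa_b)^T\big\|^2-2\|\Xi\kappa_b\|^2+2\|\Xi\lambda_b\|^2\ \ge\ -2\|\Xi\|^2 .
\end{equation}
Finally,~\eqref{gram} and $S=X\circ Q$ give
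\begin{equation}
\|\Xi\|^2\le\ip Q{\zeta^T\zeta}=\|S^{1/2}ZP^{1/2}\|^2+\ip Q{X'\circ v\circ v^T}.
\end{equation}
The $X'$ terms cancel, which proves~\eqref{rung}.

\paragraph{The rails:}
We claim that, for all HS kernels $r=-r^T$, $u$ and $M$,
\begin{equation}
\rho=\mat0u{-u^T}r,\quad uP^{1/2}=S^{1/2}M\quad\Longrightarrow\quad\ip{\vartheta\rho}{F_B\rho}\ge-2\|M\|^2 .\label{rail}
\end{equation}
Block multiplication gives
\begin{equation}
\ip{\vartheta\rho}{F_B\rho}=-\tr(\rho RG)^2=-\tr(rP)^2-4\tr(guPr)-2\tr(gu)^2-2\tr(uPu^TP).
\end{equation}
Let $A=\kappa^TM$. By~\eqref{kf}, $guP^{1/2}=-P^{1/2}A$. In an eigenbasis of $P$, whose eigenvalues are all positive, this implies $(gu)_{ij}(gu)_{ji}=A_{ij}A_{ji}$. Hence $\tr(gu)^2=\tr A^2$, and
\begin{equation}
\ip{\vartheta\rho}{F_B\rho}=\big\|P^{1/2}rP^{1/2}-A+A^T\big\|^2-2\|\kappa^TM\|^2-2\|\lambda^TM\|^2 .
\end{equation}
The last relation in~\eqref{kf} now gives~\eqref{rail}.

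\subsection{Unique Continuation of Eigenfunctions}\label{sec:uc}

We claim that \emph{an eigenfunction of $K_F$ with nonzero eigenvalue cannot vanish on $I\times I$. The same holds for $V_B\varphi$ if $\varphi$ is an eigenfunction of $K_B$.}

The eigenspace is finite-dimensional and translation invariant. It is therefore spanned by functions $e^{-i\Omega\tau_2}f(\tau_{12})$ with $f\in L^2(0,\beta)$. At fixed $\Omega$, the operators $K_F$, $K_B$ and $V_B$ are built from three operations: multiplication by a function $k$, the flip $f(\tau)\to f(\beta-\tau)$, and the convolution
\begin{equation}
f\mapsto\int_0^\tau k(\tau-s)f(s)\,ds\pm\int_\tau^\beta k(\beta+\tau-s)f(s)\,ds .\label{conv}
\end{equation}
In each case $k$ is an exponential times an element of $\mathcal C$.

Let $\mathcal A$ be the Banach space of functions that are continuous on the closed disc with diameter $[0,\beta]$ and holomorphic inside it. By~\eqref{cone}, $k\in\mathcal A$. All three operations are bounded on $\mathcal A$ if we integrate along straight segments. For polynomial $k$, the operator~\eqref{conv} is compact by the Arzel\`a-Ascoli theorem. It is then compact for every $k\in\mathcal A$, because polynomials are dense.

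Thus $K=K_B$ or $K_F$ is compact on both $\mathcal A$ and $L^2(0,\beta)$, and $1-tK$ has index zero on both. Since $\mathcal A$ is dense in $L^2$, a functional annihilating the range in $L^2$ is determined by its restriction to $\mathcal A$. Therefore
\begin{equation}
\dim\ker\nolimits_{L^2}(1-tK)=\dim\operatorname{coker}_{L^2}(1-tK)\le\dim\operatorname{coker}_{\mathcal A}(1-tK)=\dim\ker\nolimits_{\mathcal A}(1-tK),
\end{equation}
and the two kernels coincide. The functions in the claim are consequently real-analytic on the connected strip $0<\tau_{12}<\beta$. This strip meets $I\times I$ in an open set, and it determines the functions everywhere by (anti)periodicity. The claim follows.

\section{Diagonalization of the Quadratic Action}\label{sec:diag}

\subsection{Bosonic Components}

\paragraph{Eigenfunctions:}
$K_B$ is similar to $V_B^{1/2}F_BV_B^{1/2}$, which is compact, symmetric and injective. Hence it has a complete set of real eigenfunctions $\varphi_\alpha$ with $\ip{\varphi_\alpha}{V_B\varphi_{\alpha'}}=\delta_{\alpha\alpha'}$ and eigenvalues $k_\alpha\ne0$. For $\varphi=\sum_\alpha A_\alpha\varphi_\alpha$, the second term of~\eqref{quad} is
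\begin{equation}
\frac14\sum_\alpha\frac{1-k_\alpha}{k_\alpha}A_\alpha^2 .\label{diagB}
\end{equation}

By~\eqref{dyson}, $\hat G(\omega)=i\gamma(\omega)$, where $\gamma(\omega)$ has the sign of $\omega$. On the antisymmetrized plane wave with frequencies $\omega_1\ne\omega_2$, the operator $F_B$ equals $\gamma(\omega_1)\gamma(\omega_2)$. This is positive exactly when the two frequencies have the same sign. There are $\lfloor|n|/2\rfloor$ such unordered pairs with $\omega_1+\omega_2=2\pi n/\beta$.

The operator $V_B^{1/2}$ is invertible and preserves $n$. By the law of inertia, $K_B$ has exactly $\lfloor|n|/2\rfloor$ positive eigenvalues at this frequency. This equals the number of discrete series $h=2,4,\ldots\le|n|$ in the conformal limit~\cite{MS}.

\paragraph{The largest eigenvalue:}
Let $k$ be the largest eigenvalue, which exists by compactness, and suppose that $k\ge1$. The form
\begin{equation}
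\mathcal E(\sigma)\equiv k\ip\sigma{V_B^{-1}\sigma}-\ip\sigma{F_B\sigma}
\end{equation}
is non-negative. Its null space is the image under $V_B$ of the eigenspace of $k$.

This null space contains some $\sigma\neq0$ with $\vartheta\sigma=-\sigma$. Otherwise $\vartheta$ would be the identity on it. Since $\vartheta$ reverses translations, the null space would then have $n=0$, where no eigenvalue is positive.

We will build an even null vector from $\sigma$. Let $\varphi$ be as in~\eqref{rung}, and put $\varphi_\pm=\frac12(\varphi\pm\vartheta\varphi)$ and $\hat Z=S^{1/2}ZP^{1/2}$. Then~\eqref{rung} reads $\ip{\varphi_-}{V_B\varphi_-}\le\ip{\varphi_+}{V_B\varphi_+}+2\|\hat Z\|^2$. Since $\ip\sigma\varphi=\ip\sigma{\varphi_-}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\ip\sigma\varphi^2\le\ip\sigma{V_B^{-1}\sigma}\Big[\ip{\varphi_+}{V_B\varphi_+}+2\|\hat Z\|^2\Big].
\end{equation}
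So $\ip\sigma\varphi$ is a bounded linear functional of the pair $(\varphi_+,\hat Z)$, in the Hilbert norm defined by the bracket. By the Riesz theorem, there are an even $\sigma'$ and an HS kernel $M$ such that
\begin{gather}
\ip{\sigma+\sigma'}\varphi=2\ip M{\hat Z}\quad\text{for all }a,Z,\label{riesz1}\\
\ip{\sigma'}{V_B^{-1}\sigma'}+2\|M\|^2\le\ip\sigma{V_B^{-1}\sigma}.\label{riesz2}
\end{gather}

Let $\rho=\sigma+\sigma'$. Varying $a$ in~\eqref{riesz1} shows that $\rho$ vanishes on $I\times I$. Varying $Z$ shows that its upper right block obeys $uP=S^{1/2}MP^{1/2}$, and hence $uP^{1/2}=S^{1/2}M$. We may therefore apply~\eqref{rail}. Together with~\eqref{riesz2}, it gives
\begin{align}
\mathcal E(\sigma')-\mathcal E(\sigma)&=k\Big[\ip{\sigma'}{V_B^{-1}\sigma'}-\ip\sigma{V_B^{-1}\sigma}\Big]-\ip{\vartheta\rho}{F_B\rho}\nonumber\\
&\le-2(k-1)\|M\|^2\le0 .
\end{align}
Hence $\sigma'$ is a null vector, and so is $\rho$. As $\rho$ vanishes on $I\times I$, Section~\ref{sec:uc} forces $\rho=0$. Its odd part $\sigma$ then vanishes, which is a contradiction.

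We conclude that $k<1$, which proves (ii). Every mode in~\eqref{diagB} has the sign it would have without the rung.

\paragraph{Dependence on the coupling:}
Near the physical solution, $\mathcal T$ is a real-analytic function of $J$ and of $G$ in the space of continuous functions symmetric about $\beta/2$. This is because the denominators $1+\hat\Pi$ and $-i\omega-\hat\Sigma$ stay uniformly away from zero. The derivative in $G$ is the compact operator $K_B$ at $n=0$, which has no eigenvalue one. The implicit function theorem gives a locally unique analytic branch of fixed points.

The physical solution is continuous in $J$, by uniqueness and the compactness of~\eqref{compact}. It therefore coincides with this branch, which completes the proof of (i).

\subsection{Fermionic Components}

No variational principle is available for $K_F$, so we work with the ladder sum
\begin{equation}
\mathcal F_t\equiv(1-tK_F)^{-1}F_F .
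\end{equation}
It is antisymmetric and anticommutes with $\mathcal R\eta\equiv R\eta R$, so $\mathcal F_t\mathcal R$ is symmetric. We claim that it is reflection positive: if $0<t<1$ and $1-tK_F$ is invertible, then
\begin{equation}
\ip j{\mathcal F_t\mathcal Rj}\ge0\qquad\text{for every HS kernel $j$ supported in }I\times I.\label{RPF}
\end{equation}

\paragraph{Regularization:}
In~\eqref{inverses}, replace $S$ by $S+(1+2pJ)\epsilon$ and $T$ by $T+\epsilon$. Define $G_\epsilon$ and $D_\epsilon$ as the inverses, so that~\eqref{rel} still holds. In $W$, keep $w$ and replace $X$ by $pJP_\epsilon^{\circ(p-1)}$.

Appendix~\ref{app:reg} shows that $F_F$ and $V_F$ are recovered in operator norm as $\epsilon\to0$. It is therefore enough to prove~\eqref{RPF} for small $\epsilon>0$, and we suppress the label $\epsilon$ while doing so. The same appendix shows that $P\ge0$ has a continuous kernel, that $Q,S,T$ are positive with bounded inverses, and that
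\begin{equation}
T\ge tJP^{\circ p},\qquad S\ge t\,X\circ Q .\label{slack}
\end{equation}
Here $X\circ Q\equiv\sum_ix_iQx_i$, where $X=\sum_ix_i(\tau)x_i(\tau')$ is the Mercer expansion and the $x_i$ act by multiplication. This agrees with the pointwise product when $Q$ has a kernel.

\paragraph{The rung:}
For every HS kernel $Z$,
\begin{equation}
t\ip{ZP}{X\circ(ZP)^T}\ge-\ip{ZP}{TZ},\qquad t\ip{QZ}{X\circ(QZ)^T}\le\ip{QZ}{ZS}.\label{rungF}
\end{equation}
For the first inequality,~\eqref{gram} with $r=q$ gives
\begin{equation}
\ip{JP^{\circ p}}{ZPZ^T}+\ip{ZP}{X\circ(ZP)^T}=\frac Jq\Big|\int_I\zeta^{(q)}_\tau d\tau\Big|^2\ge0 ,
\end{equation}
and we use~\eqref{slack}. For the second, put $A_i=Q^{1/2}Zx_iQ^{1/2}$. Then
\begin{equation}
\ip{QZ}{X\circ(QZ)^T}=\sum_i\tr A_i^2\le\sum_i\|A_i\|^2=\ip{QZ}{Z(X\circ Q)},
\end{equation}
and we use~\eqref{slack} again.

\paragraph{The rails:}
Let $\eta=\mathcal F_t(j-\mathcal Rj)$. It is even under $\mathcal R$, and $\eta=D\sigma G$ with $\sigma=tW\circ\eta^T+j-\mathcal Rj$. In blocks,
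\begin{gather}
\eta=\mat avva,\qquad\sigma=\mat su{-u}{-s},\qquad s=j+t\,w\circ a^T,\qquad u=t\,X\circ v^T,\label{blocksF}\\
a=(ds+Qu)g-(du+Qs)P,\qquad v=(ds+Qu)P-(du+Qs)g .\label{av}
\end{gather}
Since $w$ and $\mathcal F_t$ are antisymmetric, $\ip sa=\ip ja=-\ip j{\mathcal F_t\mathcal Rj}$. We have to show that $\ip sa\le0$.

For an HS kernel $Y'$, define $Y$ by
\begin{equation}
u=TY+Y'S.\label{split}
\end{equation}
First let $Y'$ be a finite sum of products $f(\tau)h(\tau')$ with $h\in C_c^\infty(I)$. Then $Y'm$ is HS, and no boundary terms arise. With $\Theta\equiv s+\ell Y+Y'm$, equations~\eqref{rel} and~\eqref{av} give
\begin{equation}
a=d\Theta g-Q\Theta P-Yg-dY',\qquad v=d\Theta P-Q\Theta g-YP+QY'.\label{av2}
\end{equation}
The pairings $\ip\Theta{d\Theta g}$, $\ip{\ell Y}{Yg}$ and $\ip{Y'm}{dY'}$ vanish by antisymmetry. Using~\eqref{rel} once more,
\begin{align}
\ip\Theta a&=-\ip\Theta{Q\Theta P}-\ip\Theta{Yg+dY'},\nonumber\\
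-\ip{\ell Y}a&=\ip\Theta{Yg+QTYg+dTYP}+\ip{Y'}{Y+QTY},\\
-\ip{Y'm}a&=\ip\Theta{dY'-dY'SP-QY'Sg}-\ip{Y'-Y'SP}Y.\nonumber
\end{align}
The left sides add up to $\ip sa$. On the right, the terms linear in $\Theta$ add up to $\ip{d\Theta P-Q\Theta g}{TY-Y'S}$. We drop $-\ip\Theta{Q\Theta P}\le0$ and use~\eqref{av2} to obtain
\begin{equation}
\ip sa\le\ip{v+YP-QY'}{TY-Y'S}+\ip{QY'}{TY}+\ip{YP}{Y'S}.\label{railF}
\end{equation}
This inequality contains no derivative, so it extends by continuity to all HS kernels $Y'$.

\paragraph{Reflection positivity:}
We now choose $Y'$ such that $v=QY'-YP$. By~\eqref{split}, this condition is
\begin{equation}
TQY'+Y'SP=Tv+uP .
\end{equation}
In the equivalent inner product $\ip A{QA'S}$, the operator on the left has the bilinear form $\ip A{QTQA'S}+\ip A{QA'SPS}$. This form is symmetric and coercive, so an HS solution exists.

The first term of~\eqref{railF} then vanishes. Using~\eqref{split} and $u=tX\circ(QY'-YP)^T$, we find
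\begin{align}
\ip sa&\le\ip{QY'+YP}u-\ip{QY'}{Y'S}-\ip{YP}{TY}\nonumber\\
&=\Big[t\ip{QY'}{X\circ(QY')^T}-\ip{QY'}{Y'S}\Big]-\Big[t\ip{YP}{X\circ(YP)^T}+\ip{YP}{TY}\Big].
\end{align}
By~\eqref{rungF}, this is at most zero. Letting $\epsilon\to0$ proves~\eqref{RPF}.

\paragraph{Absence of poles:}
Suppose that $1/t_0\ge1$ is an eigenvalue of $K_F$, with eigenspace $\mathcal N$. Let $r$ be the order of the pole of the resolvent, and define
\begin{equation}
C\equiv\lim_{t\uparrow t_0}(t_0-t)^r\mathcal F_t\mathcal R .
\end{equation}
The operator $C$ is symmetric with range in $\mathcal N$. It is nonzero because $F_F$ has dense range.

By~\eqref{RPF}, $\ip j{Cj}\ge0$ for all $j$ supported in $I\times I$. By Section~\ref{sec:uc}, the orthogonal projections of these $j$ fill the finite-dimensional space $\mathcal N$. Hence $C\ge0$. But $\mathcal RC\mathcal R=-C$, so $C=0$, which is a contradiction. Thus $K_F$ has no spectrum in $[1,\infty)$.

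\paragraph{Eigenfunctions:}
On plane waves, $F_F$ is multiplication by nonzero imaginary numbers. So $F_F=\mathfrak I|F_F|$ with $\mathfrak I^2=-1$. For $\eta=|F_F|^{1/2}\eta'$, the last term of~\eqref{quad} is $\frac12\ip{\eta'}{H\eta'}$, where
\begin{equation}
H=\mathfrak I^{-1}-|F_F|^{1/2}V_F|F_F|^{1/2}.
\end{equation}
The operator $iH$ is bounded and self-adjoint. At each total frequency, it is a compact perturbation of an operator with spectrum $\{\pm1\}$. Its spectrum there is countable, so it has a complete orthonormal eigenbasis.

Finally, $1-AB$ is invertible if and only if $1-BA$ is. The invertibility of $1-K_F$ therefore implies that of $\mathfrak IH$. The eigenvalues of $iH$ are bounded away from zero, uniformly in the frequency, which completes the proof of (iii).

\section{Conclusion}\label{sec:concl}

In this work, we extended the diagonalization of the $\mathcal N=1$ bi-local quadratic action from the conformal limit to all $0<\beta J<\infty$ and all odd $q\ge3$. The physical classical solution is unique and analytic in the coupling. Its quadratic action has no zero mode, so all bi-local propagators of the $1/N$ expansion exist.

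The proof also suggests why the conformal limit is exceptional. There, a reparametrization supported on one half of the circle gives a zero mode that vanishes when both times lie in the other half. At finite coupling, the eigenspaces are finite-dimensional and consist of analytic functions, so no such mode can exist.

Several questions remain. Our gap is not quantitative, whereas the super-Schwarzian action~\cite{FGMS} predicts that it is of order $1/\beta J$. The $\mathcal N=2$ model has an additional charge channel, which we have not treated. It would also be interesting to combine our result with the methods of~\cite{He,SZ}, in order to derive the $1/N$ expansion from the SUSY Hamiltonian.

\appendix

\section{Injectivity of the Off-diagonal Blocks}\label{app:inj}

For $f\in\mathcal C$, let $\supp f\subset\mathbb R$ be the support of $\mu_f$ together with its mirror image. Products of functions correspond to convolutions of the even measures, so $\supp(ff')\supset\supp f+\supp f'$.

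Let $\mathcal G_f(z)=\int2z\,\mu_f(dE)/(z^2-E^2)$. Since $G=\mathcal T[G]$, the construction~\eqref{dyson} gives
\begin{equation}
\mathcal G_\Sigma(z)=z-1/\mathcal G_G(z).\label{interlace}
\end{equation}
On a gap of $\supp G$, the function $\mathcal G_G$ is real-analytic and strictly decreasing, so it has at most one zero. By~\eqref{interlace}, each gap contains at most one point of $\supp\Sigma$. On the other hand,
\begin{equation}
\supp\Sigma\supset\supp G+\Lambda,\qquad\Lambda\equiv\supp(BG^{p-2}).\label{sumset}
\end{equation}

If $\supp G$ had $r<\infty$ points, then by~\eqref{interlace} $\supp\Sigma$ would have at most $r-1$ points, contrary to~\eqref{sumset}. So $\supp G$ and $\supp\Pi$ are infinite. Then $F_\Pi$ is not rational, nor is $F_\Pi/(1+F_\Pi)$, and $\supp B$ is infinite. Hence $\Lambda$ contains two points $0<E_0<E_1$.

A gap with left endpoint $x\in\supp G$ cannot contain both $x+E_0$ and $x+E_1$. Therefore $\supp G$ meets every closed interval of length $E_1$. The sets $\supp\Pi$ and $\supp\Sigma$ contain translates of $\supp G$, so they have the same property.

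Now let $h\in L^2(I)$ be annihilated by $P$, $T$ or $S$. Then $\int_Ih(\tau)e^{-E\tau}d\tau$ vanishes on the corresponding set. It is bounded and holomorphic for $\operatorname{Re}E>0$, and its zeros violate the Blaschke condition $\sum E/(1+E^2)<\infty$. Hence $h=0$. Finally, $Q=(\ell-T)^{-1}T(\ell+T)^{-1}$ is injective as well.

\section{Regularized Background}\label{app:reg}

Fix $0<t<1$. Put $c=1+2pJ$, and choose $\delta>0$ with $t(1+\delta)^p<1$. We have $S_\epsilon=S+c\epsilon$ and $T_\epsilon=T+\epsilon$. For small $\epsilon$, the operators $G_\epsilon$ and $D_\epsilon$ are given by Neumann series. They have the same transposition and reflection symmetries as $G$ and $D$, and converge to them in operator norm.

\paragraph{The boson line:}
Since $D^{-1}\ge1$, we have $\ell\pm T_\epsilon\ge1-\epsilon$. Thus
\begin{equation}
Q_\epsilon=\tfrac12\big[(\ell-T_\epsilon)^{-1}-(\ell+T_\epsilon)^{-1}\big]=(\ell-T_\epsilon)^{-1}T_\epsilon(\ell+T_\epsilon)^{-1}
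\end{equation}
is positive with a bounded inverse. The resolvent identity gives $Q_\epsilon\le Q+2\epsilon$ for $\epsilon\le\frac12$.

\paragraph{The fermion line:}
We have $\Gamma_\epsilon=\Gamma L$ with $L=(1+c\epsilon\Gamma)^{-1}$. The operator $L$ is a contraction, because the symmetric part of $\Gamma$ is $P\ge0$. For $h=Lf=f-c\epsilon L\Gamma f$,
\begin{equation}
(f,P_\epsilon f)=(h,Ph)+c\epsilon\,(\Gamma h,\Gamma h).
\end{equation}
We use $\Gamma h=L\Gamma f$ and $|x+y|^2\le(1+\delta)|x|^2+(1+\delta^{-1})|y|^2$. For small $\epsilon$, this gives
\begin{equation}
0\le P_\epsilon\le(1+\delta)P+2c\epsilon\,\Gamma^T\Gamma .\label{Peps}
\end{equation}

The rows and columns of $\Gamma$ depend continuously on time as elements of $L^2(I)$. Hence $\Gamma^T\Gamma$ and $\Gamma L\Gamma$ have continuous kernels, bounded uniformly in $\epsilon$. Since $\Gamma_\epsilon=\Gamma-c\epsilon\Gamma L\Gamma$, the kernel of $P_\epsilon$ is continuous and converges uniformly to that of $P$. So $X_\epsilon\to X$ uniformly, and $V_F$ converges in operator norm. Moreover, $X_\epsilon(\tau,\tau)\le pJ$ for small $\epsilon$, since $P(\tau,\tau)\le\frac12$.

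\paragraph{The inequalities:}
By the Schur product theorem, pointwise products are monotone on positive operators. Hence~\eqref{Peps} and $Q_\epsilon\le Q+2\epsilon$ give
\begin{equation}
JP_\epsilon^{\circ p}\le(1+\delta)^pT+\epsilon H_1,\qquad X_\epsilon\circ Q_\epsilon\le(1+\delta)^pS+\epsilon H_2+2pJ\epsilon ,
\end{equation}
where $H_1$ and $H_2$ are positive compact operators independent of $\epsilon$.

There is a constant $C$ with $H_1\le1+CT$. If not, there would be unit vectors $f_n$ with $(f_n,H_1f_n)>1+n(f_n,Tf_n)$. Since $T$ is injective, they would converge weakly to zero, contradicting the compactness of $H_1$. In the same way, we may assume $H_2\le1+CS$. Therefore
\begin{equation}
tJP_\epsilon^{\circ p}\le\big[t(1+\delta)^p+C\epsilon\big]T+\epsilon,\qquad tX_\epsilon\circ Q_\epsilon\le\big[t(1+\delta)^p+C\epsilon\big]S+c\epsilon .
\end{equation}
For small $\epsilon$ the bracket is at most one, which proves~\eqref{slack}.

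\end{document}
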